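# Basmajian's identity for all discrete faithful representations into PSL(2,ℂ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** He proved a complex version of Basmajian's identity, modulo 2πi, for Schottky groups that can be joined to a Fuchsian group through groups whose limit sets have Hausdorff dimension less than one. We prove the identity for every discrete faithful representation, summing the series by Riesz means of any order greater than one. It is a special case of an exact identity for null-homologous sums of closed geodesics in an arbitrary complete oriented hyperbolic 3-manifold. In the exact identity, the multiple of 2πi is a self-linking number.

## 1. Introduction

### Known results

Let Σ be a compact connected oriented surface with nonempty boundary and negative Euler characteristic. Let $\alpha_p\in\pi_1\Sigma$ represent its boundary components, oriented as ∂Σ. For $\rho:\pi_1\Sigma\to\mathrm{PSL}(2,\mathbb C)$, the complexified Basmajian identity is

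$$
\sum_p l(\rho(\alpha_p))\equiv\sum_{p,q}\sum_w\log[\alpha_p^+,\alpha_p^-;w\alpha_q^+,w\alpha_q^-]\pmod{2\pi i}.\tag{1}
$$

Here $l$ is complex length, $\alpha_p^\pm$ are the attracting and repelling fixed points of $\rho(\alpha_p)$, and $[a,b;c,d]=\frac{(a-c)(b-d)}{(a-d)(b-c)}$. The element $w$ runs over $\langle\alpha_p\rangle\backslash\pi_1\Sigma/\langle\alpha_q\rangle$, with the trivial double coset omitted when $p=q$.

Basmajian [1] proved (1) when ρ is the holonomy of a hyperbolic structure on Σ with geodesic boundary. Let $\mathcal S_{<1}$ be the space of Schottky representations whose limit set has Hausdorff dimension less than one. He [7, Theorem 3.10] proved (1) on the path component of $\mathcal S_{<1}$ containing such a holonomy. She also showed that, for a Schottky group, the series converges absolutely exactly when the dimension is less than one [7, Theorem 3.8].

Other work changes the target group. Vlamis and Yarmola [15] treat Hitchin representations, and He and Wu [10] treat non-Archimedean fields. He [9] treats hyperconvex Anosov representations, where the complex identity retains both the dimension hypothesis and the path-component hypothesis. In [8], He attaches $L$-functions to (1) and obtains counting results. To my knowledge, [7] is the strongest previous result on (1) for PSL(2,ℂ).

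### New results

Suppose the terms $c_\gamma$ of a series carry lengths $\ell_\gamma\ge0$, with finitely many below any bound. Its *Riesz sum of order $k$* is

$$
{\sum_\gamma}^{(k)}c_\gamma=\lim_{T\to\infty}\sum_{\ell_\gamma<T}\Big(1-\frac{\ell_\gamma}{T}\Big)^k c_\gamma .
$$

For an absolutely convergent series this is the ordinary sum. The length of a term of (1) is the distance between the axes of $\rho(\alpha_p)$ and $\rho(w\alpha_qw^{-1})$.

**Theorem A.** *Let $\rho:\pi_1\Sigma\to\mathrm{PSL}(2,\mathbb C)$ be any discrete faithful representation. For every $k>1$, the series in (1), with principal logarithms, has a Riesz sum of order $k$, and (1) holds for this sum. If $\rho(\alpha_p)$ is parabolic, its length is $0$ and the terms involving $\alpha_p$, whose cross ratios equal $1$, are omitted.*

*In particular, (1) holds with absolute convergence on all of $\mathcal S_{<1}$.*

Thus the identity holds on the whole of Schottky space, and also for cusped and geometrically infinite groups.

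We now state the exact identity behind Theorem A. Let $M=\Gamma\backslash\mathbb H^3$, where $\Gamma<\mathrm{PSL}(2,\mathbb C)$ is any discrete torsion-free group. Orient upper half-space by the coordinates $(\operatorname{Re}z,\operatorname{Im}z,h)$. A *geodesic cycle* is a finite sum $A=\sum m_pa_p$, where $m_p\in\mathbb Z$ and the $a_p$ are oriented primitive closed geodesics with distinct images. They need not be simple or disjoint.

**Bounding cycles.** We say that $A$ *bounds* if $A=\partial S$, where $S$ is a finite smooth integral 2-chain plus an integer combination of finitely many cusp cylinders. A *cusp cylinder* is the image of $\{\operatorname{Im}z=0,\ h\ge2\}$, in coordinates in which the stabilizer of ∞ in Γ is generated by $z\mapsto z+1$. Every null-homologous cycle bounds.

**Orthogeodesics.** Let $\mathcal O$ be the set of Γ-orbits of ordered pairs $\gamma=(X,Y)$ of distinct lifts of the $a_p$. If $X$ lifts $a_p$ and $Y$ lifts $a_q$, put $m_\gamma=m_pm_q$. By discreteness, $X$ and $Y$ have no common endpoint. Normalize so that $X$ runs from $-1$ to $1$ and $Y$ from $-e^{\lambda_\gamma}$ to $e^{\lambda_\gamma}$, where $\lambda_\gamma=\ell_\gamma+i\theta_\gamma$ and $\ell_\gamma=d(X,Y)$. Then

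$$
\chi_\gamma:=[X^+,X^-;Y^+,Y^-]=\tanh^2(\lambda_\gamma/2).
$$

If $\ell_\gamma>0$, then $\chi_\gamma\notin(-\infty,0]$, and we use the principal logarithm.

**Framings.** Choose a value $\Lambda_p=L_p+i\vartheta_p$ of the complex length of $a_p$. Let $N$ be a unit normal field along $a_p$ that rotates at the constant rate $\vartheta_p/L_p$ relative to parallel transport. Let $A^\varepsilon$ be the push-off of $A$ by a small distance ε along $N$, and define the *self-linking number* $\operatorname{sl}(A)=S\cdot A^\varepsilon\in\mathbb Z$.

If some $\ell_\gamma=0$, then $X$ and $Y$ cross and $\chi_\gamma<0$. We choose $N$ generically, so that $e_\gamma=\operatorname{sign}\operatorname{vol}(\dot Y,\dot X,N_Y)$ is nonzero at each of these finitely many crossings. For these terms we use the branch $\log\chi_\gamma=\log|\chi_\gamma|-i\pi e_\gamma$.

**Theorem B.** *If a geodesic cycle $A$ in $M$ bounds, then for every $k>1$*

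$$
\sum_p m_p^2\Lambda_p={\sum_{\gamma\in\mathcal O}}^{(k)}m_\gamma\log\chi_\gamma+2\pi i\operatorname{sl}(A).\tag{2}
$$

**Theorem C.** *Let $A$ be a geodesic cycle that bounds.*

1. *The series $\sum m_\gamma(\log\chi_\gamma)e^{-s\ell_\gamma}$ extends holomorphically from $\operatorname{Re}s>1$ to $\operatorname{Re}s>0$. As $s\downarrow0$, it tends to $\sum m_p^2\Lambda_p-2\pi i\operatorname{sl}(A)$.*
2. *If $A$ and $B$ are disjoint null-homologous geodesic cycles, then for $k>1$*
$$\operatorname{lk}(A,B)=\frac1{2\pi i}{\sum_{\gamma\text{ from }A\text{ to }B}}^{(k)}m_\gamma\log\coth^2(\lambda_\gamma/2).$$
3. *If $M$ is closed and $A\ne0$, the ordinary partial sums $\sum_{\ell_\gamma\le T}m_\gamma\log\chi_\gamma$ diverge. So Theorem B requires a summation method.*

We do not decide summability of orders $0<k\le1$, nor ordinary conditional convergence for Schottky groups of dimension at least one.

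### Method and related ideas

We compare the series with the spectral measure of the current of $A$ for the curl operator $*d$. Self-adjointness supplies the cancellation in the series. The equation $A=\partial S$ makes the spectral measure small near $0$, so no spectral gap or geometric finiteness is needed.

Several ingredients have precedents. Martin, McKee and Wambach [12] relate geodesic periods to ortholengths on surfaces. Lin and Lipnowski [11] relate coexact 1-forms to complex lengths of closed geodesics. Boulanger [2] computes linking numbers spectrally. Section 5 uses the hyperbolic Gauss kernel of DeTurck and Gluck [6] and follows Călugăreanu's "link = twist + writhe" argument. Dang and Rivière [5] express values of orthogeodesic series on surfaces as linking numbers; see also Chaubet [3]. Mityushev [13] proved conditional convergence of Poincaré series for Schottky groups arising from circular domains.

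### Counting

Fix a lift $X_p$ of each $a_p$, a compact fundamental segment $I_p\subset X_p$, and a point $o\in\mathbb H^3$. Each γ has a representative $(X_p,gX_q)$ whose closest points lie in $I_p$ and $gI_q$. Then $d(o,go)\le\ell_\gamma+C$. Hence

$$
\sum_\gamma e^{-s\ell_\gamma}<\infty\qquad(s>\delta(\Gamma)),\tag{3}
$$

where $\delta(\Gamma)\le2$ is the critical exponent. Throughout, we write

$$
b_\gamma=-\log\chi_\gamma=4e^{-\lambda_\gamma}+O(e^{-3\ell_\gamma}),\qquad x_\gamma=\log\cosh\ell_\gamma .\tag{4}
$$

## 2. The wave equation for curl

Let $D=*d$ act on 1-forms on $M$, and let $(\cdot,\cdot)$ be the $L^2$ pairing. We use Chernoff's theorem [4]: a formally symmetric first-order operator with bounded symbol on a complete manifold is essentially self-adjoint on $C_c^\infty$, and its unitary group takes $C_c^\infty$ data to smooth solutions with finite propagation speed. This applies to $D$. On coclosed forms, $D^2$ is the Hodge Laplacian Δ.

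We use the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$, with Minkowski product $\langle\cdot,\cdot\rangle$ and volume form $\det(y,\cdot,\cdot,\cdot)$ at $y$. We identify 1-forms with vector fields. Put $r=d(x,y)$ and $u=\cosh r=-\langle x,y\rangle$.

For functions $f(r)=F(u)$ and $g(r)=G(u)\sinh r$, define kernels on $v\in T_x\mathbb H^3$ and $w\in T_y\mathbb H^3$ by

$$
E_f=-\frac{F'(u)}{4\pi}\langle v,w\rangle,\qquad O_g=-\frac{G'(u)}{4\pi}\det(x,v,y,w).\tag{5}
$$

Both are invariant under PSL(2,ℂ) and symmetric under $(x,v)\leftrightarrow(y,w)$. For 1-forms ω, η on $M$, let $E_f(\omega,\eta)$ be the integral of $E_f$ over $x\in\mathbb H^3$ and $y\in\Gamma\backslash\mathbb H^3$, with $v=\omega(x)$ and $w=\eta(y)$. Define $O_g(\omega,\eta)$ likewise. We use the same notation for forms with measure coefficients, and for curves, where $v$ and $w$ are velocities.

**Lemma 1.** *Let ω, η be smooth real 1-forms on $M$, with ω coclosed and compactly supported. If $F,G\in C_c^1[1,\infty)$, then*

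$$
\int_0^\infty f(t)(\cos(tD)\omega,\eta)\,dt=E_f(\omega,\eta),\qquad
\int_0^\infty g(t)(\sin(tD)\omega,\eta)\,dt=O_g(\omega,\eta).
$$

*If ω and η have disjoint supports, the second formula holds for every $g\in C_c^\infty[0,\infty)$.*

*Proof.* Put $U(t)=\int_0^t\cos(t'D)\omega\,dt'$. Since $d^*D=0$, the form $U(t)$ is coclosed. It satisfies

$$DU=\sin(tD)\omega,\qquad U_{tt}=-\Delta U,\qquad U(0)=0,\qquad U_t(0)=\omega.$$

Lift $U$ to $\mathbb H^3$. Fix $e\in\mathbb R^{3,1}$, and put $H(x)=\langle x,e\rangle$ and $\phi=\langle U,e\rangle=\langle U,\nabla H\rangle$. We have $\nabla_v\nabla H=Hv$, and so $\operatorname{tr}\nabla^2(\nabla H)=\nabla H$. The Weitzenböck formula reads $\operatorname{tr}\nabla^2U=-\Delta U-2U$. Therefore

$$
\operatorname{tr}\nabla^2\phi=\langle-\Delta U-2U,\nabla H\rangle+2H\operatorname{div}U+\langle U,\nabla H\rangle=\phi_{tt}-\phi .
$$

It follows that $\sinh r$ times the mean of φ over the sphere of radius $r$ about $y$ solves the one-dimensional wave equation in $(t,r)$. Since $e$ is arbitrary, d'Alembert's formula gives the $\mathbb R^{3,1}$-valued Kirchhoff formula

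$$
U(t,y)=\frac1{4\pi\sinh t}\int_{d(x,y)=t}\omega(x)\,d\mathrm{area}(x).
$$

The first assertion follows from $\int_0^\infty fU_t\,dt=-\int_0^\infty f'U\,dt$.

For the second, Kirchhoff's formula shows that $\int_0^\infty gU\,dt$ is the 1-form $\frac1{4\pi}\int G(u)\,d_y\langle\omega(x),y\rangle\,dx$. Apply $D$ in the variable $y$. We have

$$d_y\big(G(u)\,d_y\langle v,y\rangle\big)=-G'(u)\,d_y\langle x,y\rangle\wedge d_y\langle v,y\rangle.$$

Its Hodge star, evaluated on $w$, is $-G'(u)\det(y,x,v,w)=-G'(u)\det(x,v,y,w)$. When the supports are disjoint, the singularity of $G$ at $u=1$ is never met. ∎

## 3. A pair of geodesics

Fix $\gamma=(X,Y)$ and drop the subscript γ. Parametrize

$$
\begin{aligned}
X(\sigma)&=(\cosh\sigma,\ \sinh\sigma,\ 0,\ 0),\\
Y(\tau)&=(\cosh\ell\cosh\tau,\ \cos\theta\sinh\tau,\ \sin\theta\sinh\tau,\ \sinh\ell\cosh\tau).
\end{aligned}
$$

Put $c=\cosh\ell$ and $\kappa=\cos\theta/c$. Then $|\kappa|<1$, and

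$$
\begin{gathered}
u=c(\cosh\sigma\cosh\tau-\kappa\sinh\sigma\sinh\tau),\qquad uu_{\sigma\tau}-u_\sigma u_\tau=-\kappa c^2,\\
\langle\dot X,\dot Y\rangle=-u_{\sigma\tau},\qquad\det(X,\dot X,Y,\dot Y)=-\sinh\ell\sin\theta .
\end{gathered}
$$

Double integrals in this section are over $(\sigma,\tau)\in\mathbb R^2$. The function $u$ is proper and $u^{-2}$ is integrable. For $F\in C_c^1[1,\infty)$, the derivative

$$
\partial_\sigma\big(F(u)u_\tau/u\big)=F'u_{\sigma\tau}-\kappa c^2(F-uF')/u^2
$$

integrates to zero. Consequently

$$
2\pi E_f(X,Y)=\frac{\cosh\ell\cos\theta}2\iint\frac{F-uF'}{u^2},\qquad
2\pi O_g(X,Y)=\frac{\sinh\ell\sin\theta}2\iint G'(u).\tag{6}
$$

**Lemma 2.** *We have $\frac12\cosh\ell\cos\theta\iint u^{-2}=\operatorname{Re}b$. If $\ell>0$, then $2\pi O_1(X,Y)=\operatorname{Im}b$, where $O_1$ is the kernel with $g\equiv1$.*

*Proof.* Note that $\coth(\lambda/2)=(\sinh\ell-i\sin\theta)/(\cosh\ell-\cos\theta)$. Substituting $s=\tanh\sigma$ and $t=\tanh\tau$ gives

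$$
\frac{\kappa c^2}2\iint u^{-2}=\frac\kappa2\int_{-1}^1\!\int_{-1}^1\frac{ds\,dt}{(1-\kappa st)^2}=\log\frac{1+\kappa}{1-\kappa}=\operatorname{Re}b .
$$

For $g\equiv1$ we have $-G'=u(u^2-1)^{-3/2}$. Fix τ and let $\varrho=d(Y(\tau),X)$. Then $u=\cosh\varrho\cosh(\sigma-\sigma_0)$ for some $\sigma_0$, and

$$\sinh^2\varrho=\sinh^2\ell\cosh^2\tau+\sin^2\theta\sinh^2\tau.$$

The substitution $s=\cosh\varrho\sinh(\sigma-\sigma_0)$ gives $\int-G'\,d\sigma=2/\sinh^2\varrho$. Hence

$$
2\pi O_1(X,Y)=-\int_{-1}^1\frac{\sinh\ell\sin\theta\,dt}{\sinh^2\ell+t^2\sin^2\theta}=-2\arctan\frac{\sin\theta}{\sinh\ell}=\operatorname{Im}b.\qquad∎
$$

Fix a smooth odd function β on ℝ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For real $\Phi\in C_c^1[0,\infty)$, put

$$
f(t)=\Phi(\log\cosh t),\qquad K_\Phi(\gamma)=2\pi\big(E_f+iO_{\beta f}\big)(X,Y).
$$

Let ξ be the probability measure on $[0,\infty)$ obtained by pushing forward $\frac14\cosh^{-2}\sigma\cosh^{-2}\tau\,d\sigma\,d\tau$ under $\log(\cosh\sigma\cosh\tau)$. Define

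$$
P\Phi(x)=\int(\Phi-\Phi')(x+y)\,d\xi(y).
$$

The error in the next lemma is summable over γ for every Γ, by (3).

**Lemma 3.** *For $\ell_\gamma\ge2$, with an absolute implied constant,*

$$
K_\Phi(\gamma)=b_\gamma\,P\Phi(x_\gamma)+O\big(e^{-3\ell_\gamma}\|\Phi\|_{C^1}\big).
$$

*Proof.* Assume $\|\Phi\|_{C^1}\le1$, and put $\Psi=\Phi-\Phi'$, so that $F-uF'=\Psi(\log u)$. On the range of integration $\beta=1$. Thus $G=F/\sqrt{u^2-1}$, and $-G'=\Psi(\log u)u^{-2}+O(u^{-4})$. Since $|\kappa|<1/2$, we have $\iint u^{-4}=O(c^{-4})$. By (6),

$$
K_\Phi(\gamma)=\tfrac12\,\overline{\cosh\lambda}\iint\Psi(\log u)\,u^{-2}+O(e^{-3\ell}).\tag{7}
$$

Write $u/c=1+a=\frac{1-\kappa}2\cosh(\sigma+\tau)+\frac{1+\kappa}2\cosh(\sigma-\tau)$. On each of the four sectors where $\sigma\pm\tau$ have fixed signs, use the coordinates $a>0$ and $0<t<1$ defined by

$$
\tfrac{1-\kappa}2\big(\cosh(\sigma+\tau)-1\big)=at,\qquad\tfrac{1+\kappa}2\big(\cosh(\sigma-\tau)-1\big)=a(1-t).
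$$

This shows that the push-forward of $d\sigma\,d\tau$ under $a$ has density

$$
n_\kappa(a)=2\int_0^1\frac{dt}{\sqrt{t(1-t)(1-\kappa+at)(1+\kappa+a(1-t))}} .
$$

Uniformly in $a$ and $t$, the integrand equals its value at $\kappa=0$ times

$$
1+\frac\kappa2\Big(\frac1{1+at}-\frac1{1+a(1-t)}\Big)+O(\kappa^2).
$$

The linear term cancels under $t\mapsto1-t$. So $n_\kappa=n_0(1+O(\kappa^2))$ uniformly in $a$, and

$$
\iint\Psi(\log u)\,u^{-2}=4c^{-2}\big(P\Phi(\log c)+O(e^{-2\ell})\big).
$$

Finally, $2c^{-2}\,\overline{\cosh\lambda}=4e^{-\lambda}+O(e^{-3\ell})$. Combine this with (7) and (4). ∎

## 4. The spectral measure of a bounding cycle

From now on $A=\partial S$. A 1-form with measure coefficients defines a 1-current by $\eta\mapsto(\cdot,\eta)$ and a 2-current by $*\eta\mapsto(\cdot,\eta)$. Under these identifications, $D$ is the boundary map from 2-currents to 1-currents. For a 1-cycle $B$, let $J_B$ be the form with $(J_B,\eta)=\int_B\eta$. Let $\Theta_S$ be the form with $(\Theta_S,\eta)=\int_S*\eta$. Then $D\Theta_S=J_A$.

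**Cusps.** We modify $\Theta_S$ by an exact form to obtain a form Θ that is smooth and square-integrable outside a compact set. If $S$ is a finite chain, take $\Theta=\Theta_S$.

For a cusp cylinder, the region $\{h>1\}/\langle z\mapsto z+1\rangle$ embeds in $M$ by Shimizu's lemma. Put $y=\operatorname{Im}z$. On $\{h>2\}$, the form of the cylinder is $\pm d1_{y>0}$. Choose smooth functions ζ and $j$ with $\zeta=0$ on $(-\infty,3]$, $\zeta=1$ on $[4,\infty)$, $j=0$ on $(-\infty,-1]$ and $j=1$ on $[1,\infty)$. Subtract

$$\pm d\big[\zeta(h)\big(1_{y>0}-j(y/h)\big)\big].$$

For $h>4$ the result is $\pm d(j(y/h))$. This form has bounded hyperbolic norm and is supported in $\{|y|\le h\}$, whose part above $h=4$ has finite volume. Doing this for each cylinder produces Θ, and still $D\Theta=J_A$.

**Smoothing.** We use de Rham regularization. Choose a compact set containing the 1-neighbourhood of $A$ and all points where Θ is not smooth. Choose finitely many compactly supported vector fields $V_i$ spanning $TM$ near this set. For a real vector $z=(z_i)$, let $\phi_z$ be the time-one flow of $\sum z_iV_i$. Average the push-forwards of a current under $\phi_z$ against a smooth probability density supported in $|z|<1/n$.

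Let $J_n$, $J_{B,n}$ and $\Theta_n$ be the averages of $J_A$, $J_B$ and the 2-current Θ, where $B=A^\varepsilon$. For large $n$ they are smooth, because $z\mapsto\phi_z(x)$ is a submersion for $x$ near the chosen compact set. They converge weakly as measures to $J_A$, $J_B$ and Θ, with locally uniformly bounded mass. The forms $J_n$ and $J_{B,n}$ are coclosed, and their supports shrink to $A$ and $B$. Outside a fixed compact set, $\Theta_n=\Theta$. For large $n$,

$$
D\Theta_n=J_n,\qquad(\Theta_n,J_{B,n})=S\cdot B=\operatorname{sl}(A).\tag{8}
$$

The first identity holds because push-forward commutes with the boundary. The second holds because exact forms pair to zero with $J_{B,n}$, and because $\phi_zS\cdot\phi_{z'}B=S\cdot B$ for small $z,z'$. Since $\Theta_n$ and $J_n$ lie in $L^2$, essential self-adjointness gives $\Theta_n\in\operatorname{dom}D$.

Let $\mu_n$ be the spectral measure of $J_n$, so that $(h(D)J_n,J_n)=\int h\,d\mu_n$. Call a continuous function $h$ on $\mathbb R\setminus\{0\}$ *admissible* if

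$$|h(\nu)|\le C|\nu|^{-1}(1+|\nu|)^{-k}\quad\text{for some }k>1.$$

**Lemma 4.** *After passing to a subsequence, there is a positive measure μ on $\mathbb R\setminus\{0\}$ such that every admissible $h$ is μ-integrable and $\int h\,d\mu_n\to\int h\,d\mu$.*

*Proof.* Let $\mathcal H=(\ker D)^\perp$. It contains $J_n$, by (8). Its elements are weakly coclosed, since $dC_c^\infty\subset\ker D$. Hence $\Delta\eta=D^2\eta$ for $\eta\in\mathcal H\cap\operatorname{dom}D^2$. For any cutoff function $\zeta_0\in C_c^\infty(M)$, it follows that

$$
\|\zeta_0\eta\|_{H^a}\le C\|(1+D^2)^{a/2}\eta\|\qquad(\eta\in\mathcal H\cap\operatorname{dom}|D|^a,\ 0\le a\le2).\tag{9}
$$

Indeed, the case $a=2$ is interior elliptic regularity, the case $a=0$ is trivial, and the rest follows by interpolation.

Let $1<a\le2$. In dimension three, restriction from $H^a$ to $L^2$ of a curve is bounded. Applying this to the curves $\phi_zA$ gives $|(J_n,\eta)|\le C_a\|(1+D^2)^{a/2}\eta\|$, uniformly in $n$. Taking $\eta=(1+D^2)^{-a}J_n$, we obtain

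$$
\int(1+\nu^2)^{-a}\,d\mu_n\le C_a^2.\tag{10}
$$

Next let $0<t\le1$ and $\eta=1_{[-t,t]}(D)J_n$. The forms $\Theta_n$ have bounded mass on a fixed compact set and bounded $L^2$ norm outside it. Using (9) and $H^2\subset C^0$,

$$
\|\eta\|^2=(J_n,\eta)=(\Theta_n,D\eta)\le C\|(1+D^2)D\eta\|\le2Ct\|\eta\|.
$$

Thus

$$
\mu_n([-t,t])\le4C^2t^2.\tag{11}
$$

By (10), a subsequence of $\mu_n$ converges vaguely to a measure μ, which inherits (10) and (11). Summing (11) dyadically gives $\int_{|\nu|\le t}|\nu|^{-1}d\mu_n=O(t)$. Applying (10) with $2<2a<1+k$ gives $\int_{|\nu|\ge R}|\nu|^{-1-k}d\mu_n=O(R^{2a-1-k})$. These bounds are uniform in $n$ and also hold for μ. The lemma follows. ∎

For $\Phi\in C_c^1[0,\infty)$ and $f(t)=\Phi(\log\cosh t)$, put

$$
h_\Phi(\nu)=\int_0^\infty f(t)\big(\cos\nu t+i\beta(t)\sin\nu t\big)\,dt .
$$

**Proposition 5.** *If $h_\Phi$ is admissible, then*

$$
2\pi\int h_\Phi\,d\mu=-\Big(\sum_pm_p^2L_p\Big)\int_0^\infty\Phi'(\log\cosh\sigma)\,d\sigma+\sum_{\gamma\in\mathcal O}m_\gamma K_\Phi(\gamma).\tag{12}
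$$

*The last sum has finitely many nonzero terms.*

*Proof.* Lemma 1 gives $\int h_\Phi\,d\mu_n=(E_f+iO_{\beta f})(J_n,J_n)$. The kernels are continuous and vanish for large $r$, so the right side tends to $(E_f+iO_{\beta f})(J_A,J_A)$.

Unfold this expression into a sum over Γ-orbits of pairs of lifts. A pair of distinct lifts has trivial stabilizer and contributes $m_\gamma K_\Phi(\gamma)/2\pi$. For the pair $(X_p,X_p)$, one variable runs over a period and the other over ℝ. On this pair the determinant vanishes, and $\langle v,w\rangle=u=\cosh(\sigma-\tau)$. Since $uF'(u)=\Phi'(\log u)$, these pairs give the first term. ∎

## 5. The self-linking number

Put $\psi(\nu)=\int_0^\infty\beta'(t)\cos\nu t\,dt$. This is a Schwartz function, so $\psi(\nu)/\nu$ is admissible. Define

$$
o_\gamma=\frac1{2\pi}\operatorname{Im}b_\gamma-O_\beta(X,Y).\tag{13}
$$

If $\ell_\gamma>0$, Lemma 2 gives $o_\gamma=O_{1-\beta}(X,Y)$, which vanishes for $\ell_\gamma>1$. If $\ell_\gamma=0$, then $O_\beta(X,Y)=0$ by (6), and $o_\gamma=e_\gamma/2$.

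**Proposition 6.**

$$
\operatorname{sl}(A)=\int\frac{\psi(\nu)}\nu\,d\mu+\sum_pm_p^2\frac{\vartheta_p}{2\pi}+\sum_\gamma m_\gamma o_\gamma .
$$

*Proof.* By (8) and Lemma 1,

$$\int\frac{\psi(\nu)}\nu\,d\mu_n=(\psi(D)J_n,\Theta_n)=E_{\beta'}(J_n,\Theta_n).$$

Letting $n\to\infty$ gives

$$
\int\frac{\psi(\nu)}\nu\,d\mu=E_{\beta'}(J_A,\Theta).\tag{14}
$$

Integration by parts shows that $1=\psi(\nu)+\nu\int_0^\infty(1-\beta(t))\sin\nu t\,dt$. Apply this identity, as a function of $D$, to $J_{B,n}$ with $B=A^\varepsilon$, and pair with $\Theta_n$. For large $n$, the forms $J_n$ and $J_{B,n}$ have disjoint supports. So (8) and Lemma 1 give

$$\operatorname{sl}(A)=E_{\beta'}(J_{B,n},\Theta_n)+O_{1-\beta}(J_{B,n},J_n).$$

Letting $n\to\infty$,

$$
\operatorname{sl}(A)=E_{\beta'}(J_{A^\varepsilon},\Theta)+O_{1-\beta}(J_A,J_{A^\varepsilon}).
$$

Now let $\varepsilon\to0$. The first term tends to (14). The second unfolds into finitely many integrals over pairs $(X,Y^\varepsilon)$. Its kernel has $-G'(u)=r^{-3}(1+O(r^2))$ for $r\le1$, and vanishes for $r\ge1$. There are three cases.

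*Disjoint lifts.* The integral tends to $O_{1-\beta}(X,Y)=o_\gamma$ by continuity.

*Equal lifts, $X=Y=X_p$.* Put $\vartheta'=\vartheta_p/L_p$. With $X$ as in Section 3, we may take

$$X^\varepsilon(\tau)=(\cosh\varepsilon\cosh\tau,\ \cosh\varepsilon\sinh\tau,\ \sinh\varepsilon\cos\vartheta'\tau,\ \sinh\varepsilon\sin\vartheta'\tau).$$

The determinant is $\vartheta'\sinh^2\varepsilon$, and $u=\cosh\varepsilon\cosh(\sigma-\tau)$. Integrate τ over one period and rescale σ by ε. Dominated convergence gives

$$
\frac{\vartheta_p\sinh^2\varepsilon}{4\pi}\int_{\mathbb R}-G'(\cosh\varepsilon\cosh\sigma)\,d\sigma\longrightarrow\frac{\vartheta_p}{4\pi}\int_{\mathbb R}\frac{d\sigma}{(1+\sigma^2)^{3/2}}=\frac{\vartheta_p}{2\pi}.
$$

*Crossing lifts, $X(0)=Y(0)$.* The vectors $\dot X,\dot Y,N_Y$ are independent at the crossing. So $r\asymp(\sigma^2+\tau^2+\varepsilon^2)^{1/2}$ on the compact region of integration. The determinant is smooth and vanishes identically at $\varepsilon=0$, so it is $O(\varepsilon)$. After rescaling σ and τ by ε, the integrand is dominated by $C(1+\sigma^2+\tau^2)^{-3/2}$. The limit is

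$$
\frac1{4\pi}\iint_{\mathbb R^2}\frac{\operatorname{vol}(\dot Y,\dot X,N_Y)}{|\sigma\dot X-\tau\dot Y-N_Y|^3}\,d\sigma\,d\tau=\frac{e_\gamma}2=o_\gamma,
$$

because a Euclidean plane subtends solid angle 2π from a point outside it.

Adding these contributions with their multiplicities proves the formula. ∎

## 6. Proof of Theorem B

For $k'>k$, the function $t_+^{k'}$ is a constant multiple of $t_+^k*t_+^{k'-k-1}$. Hence Riesz summability of order $k$ implies summability of order $k'$, with the same sum. We may therefore assume $1<k<2$. Put

$$\Phi_T(x)=(1-x/T)_+^k,\qquad f_T(t)=\Phi_T(\log\cosh t),\qquad h_T=h_{\Phi_T}.$$

### Step 1. The spectral side

We claim that, uniformly for $T\ge2$,

$$
|h_T(\nu)|\le C|\nu|^{-1}(1+|\nu|)^{-k},\tag{15}
$$

and that $h_T(\nu)\to i\psi(\nu)/\nu$ for each $\nu\ne0$ as $T\to\infty$.

Put $q=\frac12(1+\beta)f_T$ on ℝ. It is supported in $[-1,t_T]$, where $t_T>0$ solves $\log\cosh t_T=T$. Since $f_T$ is even and β is odd,

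$$
h_T(\nu)=\int_{\mathbb R}q\,e^{i\nu t}\,dt=\frac i\nu\int_{\mathbb R}\Big(\tfrac12\beta'f_T+\tfrac12(1+\beta)f_T'\Big)e^{i\nu t}\,dt .
$$

The last integrand has bounded $L^1$ norm. This proves (15) for $|\nu|\le1$.

The integral of the first summand tends to $\psi(\nu)$. The function

$$f_T'=-\frac kT\Big(1-\frac{\log\cosh t}T\Big)_+^{k-1}\tanh t$$

has supremum and total variation $O(1/T)$. So the integral of the second summand is $O(1/(T|\nu|))$. This proves the pointwise limit.

Now let $|\nu|\ge1$. On $[-1,t_T)$ we have $T-\log\cosh t\asymp t_T-t$, and therefore

$$
|f_T^{(j)}(t)|\le CT^{-k}\sum_{m=1}^j(t_T-t)^{k-m}\qquad(j=1,2,3).
$$

Since $q'$ is absolutely continuous, $h_T(\nu)=-\nu^{-2}\int q''e^{i\nu t}dt$. Split this integral at $t_*=t_T-1/|\nu|$. The part over $[t_*,t_T]$ is $O(|\nu|^{1-k})$. One more integration by parts bounds the remaining part by

$$
|\nu|^{-1}\Big(|q''(t_*)|+\int_{-1}^{t_*}|q'''|\Big)=O(|\nu|^{1-k}).
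$$

This proves (15). By Lemma 4 and dominated convergence,

$$
\int h_T\,d\mu\longrightarrow i\int\frac{\psi(\nu)}\nu\,d\mu .\tag{16}
$$

### Step 2. The geometric side

As $T\to\infty$, we have $\Phi_T\to1$ boundedly and pointwise, and $|\Phi_T'|\le k/T$. In particular, $P\Phi_T(x)\to1$ for each $x$.

We have $-\int_0^\infty\Phi_T'(\log\cosh\sigma)\tanh\sigma\,d\sigma=1$, and $1-\tanh\sigma$ is integrable on $[0,\infty)$. So the first term on the right of (12) tends to $\sum m_p^2L_p$.

For fixed γ, the integrands in (6) are dominated by $Cu^{-2}$. Lemma 2 and (13) give

$$
K_{\Phi_T}(\gamma)\longrightarrow\operatorname{Re}b_\gamma+2\pi i\,O_\beta(X,Y)=b_\gamma-2\pi i\,o_\gamma .
$$

By Lemma 3 and (3), dominated convergence applies to the sum of the differences:

$$
\sum_\gamma m_\gamma\big(K_{\Phi_T}(\gamma)-b_\gamma P\Phi_T(x_\gamma)\big)\longrightarrow-2\pi i\sum_\gamma m_\gamma o_\gamma .
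$$

Insert these limits and (16) in (12), and apply Proposition 6. We obtain

$$
\sum_\gamma m_\gamma b_\gamma\,P\Phi_T(x_\gamma)\longrightarrow V:=2\pi i\operatorname{sl}(A)-\sum_pm_p^2\Lambda_p .\tag{17}
$$

### Step 3. Removing the operator P

We show that $P$ is inverted by averaging against a probability measure. Write a hat for the Laplace transform. The beta integral gives $\int_{\mathbb R}\cosh^{-s-2}\sigma\,d\sigma=\sqrt\pi\,\Gamma(\frac s2+1)/\Gamma(\frac s2+\frac32)$, where Γ now denotes the gamma function. By Euler's product formula, for $s\ge0$,

$$
\frac1{(1+s)\hat\xi(s)}=\frac2\pi\,\frac{\Gamma(\frac s2+\frac12)\Gamma(\frac s2+\frac32)}{\Gamma(\frac s2+1)^2}=\frac2\pi\prod_{n\ge1}\Big(1+\frac1{(s+2n)^2-1}\Big).\tag{18}
$$

The $n$-th factor is the Laplace transform of the positive measure $\delta_0+e^{-2ny}\sinh y\,dy$ on $[0,\infty)$. The convolution of these measures converges in total variation, because $\sum(4n^2-1)^{-1}<\infty$. Thus (18) is the Laplace transform of a positive measure ϖ. Setting $s=0$ shows that ϖ has mass $1$.

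Let $\varphi(t)=t_+^k$. Comparing Laplace transforms gives $(\varphi+\varphi')*\xi*\varpi=\varphi$. Consider the locally finite sums

$$
R(T)=\sum_\gamma m_\gamma b_\gamma\,\varphi(T-x_\gamma),\qquad
R^*(T)=\sum_\gamma m_\gamma b_\gamma\,\big((\varphi+\varphi')*\xi\big)(T-x_\gamma).
$$

They are continuous, they vanish for $T\le0$, and $R=R^**\varpi$. For $T>0$, the left side of (17) equals $T^{-k}R^*(T)$. Hence $|R^*(T)|\le C(1+T)^k$ for $T\ge0$, and dominated convergence gives

$$
T^{-k}R(T)=\int T^{-k}R^*(T-y)\,d\varpi(y)\longrightarrow V .
$$

Finally, $x_\gamma=\ell_\gamma-\log2+O(e^{-2\ell_\gamma})$. Replacing $x_\gamma$ by $\ell_\gamma-\log2$ therefore changes $R(T)$ by $O(T^{k-1}\sum e^{-3\ell_\gamma})=O(T^{k-1})$. Shifting $T$ by $\log2$, we conclude that $\sum^{(k)}m_\gamma b_\gamma=V$. Since $b_\gamma=-\log\chi_\gamma$, this is (2). ∎

## 7. Proofs of Theorems A and C

**Theorem A.** The group $\Gamma=\rho(\pi_1\Sigma)$ is discrete and free. The $\alpha_p$ are not proper powers, and they are pairwise non-conjugate, even up to inversion. So the loxodromic $\rho(\alpha_p)$ determine primitive closed geodesics $a_p$ with distinct images. Let $A$ be their sum.

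If $\rho(\alpha_p)$ is parabolic, the stabilizer of its fixed point is an abelian subgroup of a free group. It is therefore cyclic, generated by $\rho(\alpha_p)$, and it gives a cusp cylinder.

Choose a smooth map $\Sigma\to M$ that induces ρ and sends each boundary component to the corresponding $a_p$, or to the boundary of the corresponding cusp cylinder. Its image, together with these cylinders, is a chain with boundary $A$. So $A$ bounds.

The set $\mathcal O$ is exactly the set of double cosets retained in (1). The $\chi_\gamma$ are the corresponding cross ratios, and every $m_\gamma$ equals $1$. Passing to the principal logarithm at the finitely many crossings changes the sum by an element of $2\pi i\mathbb Z$. Thus (2) gives (1).

For a Schottky group, $\delta(\Gamma)$ equals the Hausdorff dimension of the limit set [14]. If this is less than one, the series converges absolutely by (3) and (4). ∎

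**Theorem C(1).** By (3) and (4), the series converges absolutely for $\operatorname{Re}s>1$. There it equals

$$
\frac{s^3}2\int_0^\infty e^{-sT}\sum_\gamma m_\gamma(\log\chi_\gamma)(T-\ell_\gamma)_+^2\,dT .
$$

By Theorem B, the inner sum is $(-V+o(1))T^2$. So this expression is holomorphic for $\operatorname{Re}s>0$ and tends to $-V$ as $s\downarrow0$. ∎

**Theorem C(2).** Apply (2) to $A+B$, to $A$ and to $B$ with the same framings, and subtract. The cross ratio is symmetric in $(X,Y)$, and $\operatorname{sl}(A+B)-\operatorname{sl}(A)-\operatorname{sl}(B)=2\operatorname{lk}(A,B)$. The formula follows. ∎

**Theorem C(3).** Suppose that $W(x)=\sum_{x_\gamma\le x}m_\gamma b_\gamma$ converges as $x\to\infty$. Fix a real $\phi\in C_c^\infty(\mathbb R)$. Apply (12) to $\Phi(x)=\phi(x-T)$ and let $T\to\infty$.

The function $Q=P\phi$, defined on ℝ by the same formula, vanishes for large $x$, tends to $0$ at $-\infty$, and has $Q'\in L^1$. Hence

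$$
\sum_\gamma m_\gamma b_\gamma P\Phi(x_\gamma)=-\int W(x+T)Q'(x)\,dx\longrightarrow0 .
$$

Both Φ and Φ′ tend to $0$ boundedly and pointwise. As in Step 2, the first term on the right of (12) and the sum $\sum m_\gamma(K_\Phi(\gamma)-b_\gamma P\Phi(x_\gamma))$ tend to $0$. Therefore $\int h_\Phi\,d\mu\to0$.

On the other hand, the restriction of $f$ to $t>0$, translated by $T+\log2$, converges to φ in $C_c^\infty$. With $\tilde\phi(\nu)=\int\phi(t)e^{i\nu t}dt$, this gives, uniformly in ν,

$$
h_\Phi(\nu)=e^{i\nu(T+\log2)}\big(\tilde\phi(\nu)+o(1)(1+|\nu|)^{-3}\big).
$$

This also justifies the use of (12). It follows that the Fourier transform of the finite measure $\tilde\phi\,\mu$ tends to $0$ at $+\infty$. Averaging it against $e^{-i\nu_0T}$ gives $\tilde\phi(\nu_0)\mu(\{\nu_0\})=0$ for every $\nu_0$. Since φ is arbitrary, μ has no atoms.

As $M$ is closed, $D$ has discrete spectrum on coexact forms, with smooth orthonormal eigenforms $\eta_j$ and eigenvalues $\nu_j$. Thus $\mu=\sum_j|\int_A\eta_j|^2\delta_{\nu_j}$, and every $\int_A\eta_j$ must vanish. So $J_A$ annihilates all smooth coexact forms. It also annihilates closed forms, because $A$ bounds. By the Hodge decomposition $J_A=0$, which contradicts $A\ne0$. ∎

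## References

1. A. Basmajian, *The orthogonal spectrum of a hyperbolic manifold*, Amer. J. Math. 115 (1993), 1139–1159.
2. A. Boulanger, *A spectral approach to the linking number in the 3-torus*, Pacific J. Math. 307 (2020), 257–281.
3. Y. Chaubet, *Poincaré series for surfaces with boundary*, arXiv:2106.07604.
4. P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.
5. N. V. Dang and G. Rivière, *Poincaré series and linking of Legendrian knots*, Duke Math. J. 173 (2024), 1–74.
6. D. DeTurck and H. Gluck, *Linking, twisting, writhing and helicity on the 3-sphere and in hyperbolic 3-space*, arXiv:1009.3561.
7. Y. M. He, *Basmajian-type identities and Hausdorff dimension of limit sets*, arXiv:1602.06351.
8. Y. M. He, *Prime number theorems for Basmajian-type identities*, arXiv:1811.05367.
9. Y. M. He, *Identities for hyperconvex Anosov representations*, arXiv:1909.11595.
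10. Y. M. He and C. Wu, *Basmajian's identity over non-Archimedean local fields*, arXiv:2212.09992.
11. F. Lin and M. Lipnowski, *The Seiberg–Witten equations and the length spectrum of hyperbolic three-manifolds*, arXiv:1810.06346.
12. K. Martin, M. McKee and E. Wambach, *A relative trace formula for a compact Riemann surface*, arXiv:1504.05684.
13. V. Mityushev, *Convergence of the Poincaré series for some classical Schottky groups*, Proc. Amer. Math. Soc. 126 (1998), 2399–2406.
14. D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.
15. N. Vlamis and A. Yarmola, *Basmajian's identity in higher Teichmüller–Thurston theory*, arXiv:1504.00649.
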